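\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Hausdorff dimensions of tree-shifts of finite type}
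\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a max-min formula for the Hausdorff dimension of every tree-shift of finite type on a rooted $d$-tree and construct a measure of full dimension. This removes both the irreducibility and the hom assumption from a theorem of Ban, Lai and Wu, and answers their question on reducible matrices. As an application, the dimension of every sofic tree-shift is obtained as a limit with an explicit exponential error bound.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to compute the Hausdorff dimension of an arbitrary tree-shift of finite type and to exhibit a measure that attains it.

Fix $d\ge2$ and a finite set $\A$ of states. Let $\Sigma=\{1,\dots,d\}$ and let $T=\bigcup_{n\ge0}\Sigma^n$ be the $d$-tree with root $\epsilon$. Its levels are $\Xi_n=\Sigma^n$ and its initial subtrees are $\Delta_n=\bigcup_{i\le n}\Xi_i$. As in \cite{BLW}, the space $\A^T$ of labeled trees carries the metric
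\[
D(x,y)=e^{-\sup\{|\Delta_n|\,:\,x|_{\Delta_n}=y|_{\Delta_n}\}}\qquad(\sup\emptyset=0).
\]
For $t\in\A^T$ and $g\in T$, we write $t^g=(t_{gh})_{h\in T}$ for the subtree at $g$ and $t_{g\Sigma}=(t_{g1},\dots,t_{gd})$ for the labels of the children of $g$. A \emph{tree-shift of finite type}, in the sense of Aubrun and B\'eal \cite{AB}, consists of all $t$ such that no block $t^g|_{\Delta_k}$ belongs to a given forbidden list. After recoding, each such space takes the following form.
\begin{definition}
Let $R=(R_a)_{a\in\A}$ be a family of nonempty subsets of $\A^d$. The associated \emph{Markov tree-shift} is
\[
\TS_R=\{t\in\A^T: t_{g\Sigma}\in R_{t_g}\text{ for all }g\in T\}.
\]
If $R_a=\{b:\M_{a,b}=1\}^d$ for a $0$-$1$ matrix $\M$ without zero rows, it is called a \emph{Markov hom tree-shift} and is denoted by $\TS_\M$.
\end{definition}

The size of these spaces has mostly been measured by the topological entropy of Petersen and Salama \cite{PS}; see \cite{BCHW,BW} for later developments. Their Hausdorff dimension was studied by Ban, Lai and Wu \cite{BLW}. For a hom tree-shift whose matrix is irreducible of period $p$, they proved that
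\begin{equation}\label{eq:BLW}
\dim_H\TS_\M=\min_{\substack{r\in(0,d]^p\\ r_0\cdots r_{p-1}=1}}\Big(\sum_{\ell=0}^{p-1}\prod_{i=0}^{\ell}r_i^{-1}\Big)^{-1}\log\rho_*(\LL_{\M,r}).
\end{equation}
Here $\LL_{\M,r}$ applies the maps $x\mapsto(\M x)^{r_i}$, $i=0,\dots,p-1$, in turn, with entrywise powers, and $\rho_*$ is its least positive eigenvalue. For reducible $\M$ they obtained the upper bound $\log\rho(\M)$, where $\rho$ is the spectral radius, and asked for the exact value \cite[Section 5]{BLW}. We are not aware of a formula beyond the irreducible hom case.

For subshifts over $\ZZ_+$, the reducible case is settled by taking the largest irreducible component. This fails for the entropy of tree-shifts \cite{BCHW}, and we shall see that it fails for the Hausdorff dimension too. Different branches of one tree can enter different components, or the same component at different times, so that one branch produces entropy on the levels where another does not. The dimension therefore depends on the proportions in which the branches can be distributed. Some notation is needed to make this precise.

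Given a nonempty set $C\subseteq\A$, draw an edge $a\to b$ between states of $C$ when $b$ is an entry of a tuple in $R_a\cap C^d$. Borrowing a term from Markov decision processes \cite{dA}, we call $C$ an \emph{end component} if this graph is strongly connected and has at least one edge. The union of two intersecting end components is again one. Hence the maximal ones, simply called \emph{components}, are disjoint. For $\TS_\M$ they are the irreducible components of $\M$. A state is \emph{recurrent} if it lies in a component $C$, in which case we set $R_a^\circ=R_a\cap C^d$, and it is \emph{transient} otherwise.

The graph of each component splits into cyclic classes according to its period. Let $\K$ be the set of the cyclic classes of all components, let $\sigma:\K\to\K$ send each class to the next one, and let $p$ be the least common multiple of the periods. For $\theta>0$, define an operator on real vectors indexed by the recurrent states by
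\begin{equation}\label{eq:Phi}
\Phi_\theta(v)_a=\frac\theta d\log\sum_{\bb\in R_a^\circ}\exp\Big(\frac{v_{b_1}+\dots+v_{b_d}}{\theta}\Big).
\end{equation}
For $q=(q_0,\dots,q_{p-1})\in(0,\infty)^p$, the transfer operator $\LL_q=\Phi_{q_0}\circ\dots\circ\Phi_{q_{p-1}}$ acts on $\RR^K$ for each $K\in\K$. By Proposition \ref{prop:PF}, there is exactly one number $\lambda_K(q)$ such that $\LL_q(v)=v+\lambda_K(q)\one$ has a solution $v\in\RR^K$. Reading indices modulo $p$, put
\[
Q=\Big\{q\in(0,\infty)^p:\sum_{n=0}^{p-1}q_n=1,\ q_{n+1}\le d\,q_n\text{ for all }n\Big\},
\]
which is a compact convex set. Finally, the \emph{limiting distribution} of $t\in\TS_R$ is the vector $w(t)\in\RR^\K$ with entries
\begin{equation}\label{eq:w}
w(t)_K=\lim_{n\to\infty}d^{-n}\,|\{g\in\Xi_n:t_g\in\sigma^nK\}|.
\end{equation}
By Lemma \ref{lem:ray}, it exists and is a probability vector for every $t$. Our main result is the following.

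\begin{theorem}\label{thm:main}
Let $\TS_R$ be any Markov tree-shift and let $W=\{w(t):t\in\TS_R\}$. Then
\begin{equation}\label{eq:main}
\dim_H\TS_R=\max_{w\in W}\DD(w),\qquad\text{where}\quad\DD(w)=\min_{q\in Q}\sum_{K\in\K}w_K\lambda_K(q).
\end{equation}
More precisely, for each $w\in W$ the set $\{t\in\TS_R:w(t)=w\}$ has Hausdorff dimension $\DD(w)$, and it carries a probability measure whose lower local dimension equals $\DD(w)$ almost everywhere.
\end{theorem}
\noindent The measure is written down in Section \ref{sec:lower} in terms of the eigenvectors of $\LL_q$, and Lemma \ref{lem:optimal} characterizes the minimizing $q$. This addresses a second question of \cite{BLW}, which asks for the optimal operator and the optimal measure. When all components are aperiodic, \eqref{eq:main} becomes $\dim_H\TS_R=\max_C\frac1d\log\varrho_C$, where $\varrho_C$ is the Perron eigenvalue of the tensor equation $\sum_{\bb\in R_a^\circ}x_{b_1}\cdots x_{b_d}=\varrho_Cx_a^d$, $a\in C$ (cf.\ \cite{FGH}).

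To use the formula in general, one has to know $W$. It is the union of the sets $W_a=\{w(t):t\in\TS_R,\ t_\epsilon=a\}$, which the next theorem determines from $R$. Call $t\in\TS_R$ \emph{positional} if $t_{g\Sigma}$ depends only on $t_g$ and on the level $|g|$ modulo $p$. There are finitely many such trees. Let $S$ be the linear map $(Sw)_K=w_{\sigma K}$.

\begin{theorem}\label{thm:W}
Let $\TS_R$ be a Markov tree-shift.
\begin{enumerate}
\item If $a$ is recurrent, then $W_a$ is the convex hull of the vectors $w(t)$ with $t$ positional and $t_\epsilon=a$. These vectors are rational.
\item Given the polytopes in (1), the sets $W_a$ with $a$ transient form the unique family of nonempty compact sets of probability vectors satisfying
\begin{equation}\label{eq:IFS}
W_a=\bigcup_{\bb\in R_a}\frac1d\big(SW_{b_1}+\dots+SW_{b_d}\big).
\end{equation}
\end{enumerate}
\end{theorem}
\noindent A set $W_a$ can be a Cantor set, and $W$ cannot be replaced by its convex hull in \eqref{eq:main}; see Example \ref{ex:one}.

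For hom tree-shifts the answer simplifies. Let $\K_a$ be the set of classes $K$ such that $(\M^n)_{a,b}>0$ for some $n\ge0$ and $b\in\sigma^nK$. For a class $K$ of a component $C$, consider the Parry chain (the stationary chain of maximal entropy) of the submatrix $\M_C$, conditioned to start in $K$. Let $\eta_K$ be the conditional entropy of its second state given its first.

\begin{corollary}\label{cor:hom}
Let $\TS_\M$ be any Markov hom tree-shift.
\begin{enumerate}
\item For recurrent $a$, the set $W_a$ consists of all probability vectors supported on $\K_a$, and $W$ is a finite union of rational polytopes. If $\M$ has no zero column, then
\begin{equation}\label{eq:hom}
\dim_H\TS_\M=\max_{a\text{ recurrent}}\ \min_{q\in Q}\ \max_{K\in\K_a}\lambda_K(q).
\end{equation}
\item We have $\dim_H\TS_\M=\log\rho(\M)$ if and only if some $w\in W$ satisfies $\sum_Kw_K\eta_{\sigma^nK}=\log\rho(\M)$ for all $n$. This holds whenever a component of spectral radius $\rho(\M)$ is aperiodic or can be reached from an aperiodic component.
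\end{enumerate}
\end{corollary}

The formula also passes to wider classes. A tree-shift is \emph{sofic} if it is the image $\phi(\TS_R)$ of a Markov tree-shift under a map $\phi$ on states, applied at every vertex.
\begin{corollary}\label{cor:sofic}
Let $k\ge0$.
\begin{enumerate}
\item If $Y\ne\emptyset$ is defined by forbidding blocks on $\Delta_{k+1}$, then $Y^{[k]}=\{(y^g|_{\Delta_k})_{g\in T}:y\in Y\}$ is a Markov tree-shift and $\dim_HY=d^{-k}\dim_HY^{[k]}$.
\item If $Y=\phi(\TS_R)$ is sofic, then $Z_k=\{(t_g,\phi(t^g)|_{\Delta_k})_{g\in T}:t\in\TS_R\}$ is a Markov tree-shift and
\[
0\le d^{-k}\dim_HZ_k-\dim_HY\le d^{-k}\log|\A|.
\]
\end{enumerate}
\end{corollary}

We briefly describe the proofs and the origin of their ingredients. The idea of minimizing a nonlinear eigenvalue over periodic exponents comes from \cite{BLW}, and $\LL_q$ is a logarithmic form of their operator, extended to general rules. In place of the method of types used there, we rely on a telescoping identity for the transition probabilities built from an eigenvector. This follows the approach of McMullen \cite{McM} and of Kenyon, Peres and Solomyak \cite{KPS}. To handle reducibility, we read a labeled tree along a random ray and view it as a strategy in a Markov decision process. The fact that such a process is eventually trapped in an end component \cite{CY,dA}, the vanishing discount argument \cite{Bl} and the polytope of achievable frequencies \cite{De} are classical, and we prove the versions we need. Unlike a strategy, a tree cannot randomize freely, which is why $W_a$ may fail to be convex. Corollary \ref{cor:sofic}(2) is modeled on Birch's bounds for the entropy of hidden Markov chains \cite{Bi}.

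Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:limit} proves Theorem \ref{thm:W}. Section \ref{sec:dim} treats the eigenvalue problem, proves the lower and upper bounds in Theorem \ref{thm:main}, and ends with the corollaries and examples. Section \ref{sec:discussion} lists open problems. Appendix \ref{app:rate}, which is independent of the rest, answers the remaining question of \cite{BLW} on the differentiability of their rate function.

\section{Preliminaries}\label{sec:prelim}
\begin{table}[ht]
\centering
\begin{tabular}{cl}
\hline
$R_a$, $R_a^\circ$ & tuples allowed below $a$, and those inside the component of $a$\\
$\K$, $\sigma$, $p$ & cyclic classes, their successor map, and its order\\
$w(t)$, $W_a$, $W$ & limiting distribution and its sets of values\\
$\e_K$ & standard basis vector of $\RR^\K$\\
$\lambda_K(q)$ & eigenvalue of $\LL_q$ on $\RR^K$\\
$f_w(q)$ & $\sum_Kw_K\lambda_K(q)$\\
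$H$, $D_{\mathrm{KL}}$ & Shannon entropy and relative entropy\\
\hline
\end{tabular}
\caption{Summary of notation}
\end{table}

Requiring $R_a\ne\emptyset$ costs nothing, because a state with $R_a=\emptyset$ can be deleted together with the tuples that contain it. We shall often use two properties of cyclic classes. First, $R_a^\circ\subseteq(\sigma K)^d$ for $a\in K$. Second, for all large $m$, any two states of $K$ are joined by a path of length $pm$ in the graph of their component.

A vertex $g$ is \emph{stable} for $t$ if $t_g$ is recurrent and $t_{g\Sigma}\in R^\circ_{t_g}$. The \emph{random ray} $(\xi_n)_{n\ge0}$ starts at $\xi_0=\epsilon$ and moves at each step to a uniformly chosen child. A \emph{cut} is a set $G\subset T$, possibly infinite, such that no element is a proper prefix of another and $\sum_{g\in G}d^{-|g|}=1$. Thus the random ray almost surely meets $G$ exactly once. A tree $t$ is \emph{settled} if there is a cut $G$ such that all vertices $gh$ with $g\in G$ and $h\in T$ are stable. By \emph{grafting} along a cut $G$ we mean replacing each $t^g$, $g\in G$, by a tree of $\TS_R$ with the same root label. The result lies in $\TS_R$, and it is settled if all the grafts are.

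For $u\in\A^{\Delta_n}$, the set $[u]=\{t:t|_{\Delta_n}=u\}$ is a \emph{cylinder of height $n$}. Its diameter is at most $e^{-|\Delta_n|}$, and every set of that diameter lies in such a cylinder. Hausdorff dimension can therefore be computed from covers by cylinders, counting a cylinder of height $n$ as having size $e^{-|\Delta_n|}$. The lower local dimension of a Borel probability measure $\nu$ is
\[
\underline d_\nu(t)=\liminf_{n\to\infty}\frac{-\log\nu([t|_{\Delta_n}])}{|\Delta_n|}.
\]
We use Billingsley's lemma in the following form.
\begin{lemma}\label{lem:Bil}
Let $E\subseteq\A^T$ be Borel. If $\underline d_\nu\le\alpha$ on $E$, then $\dim_HE\le\alpha$. If $\underline d_\nu\ge\alpha$ on a subset of $E$ of positive measure, then $\dim_HE\ge\alpha$.
\end{lemma}
\begin{proof}
In the first case, fix $\beta>\alpha$ and $N$. For $t\in E$, take the least $n\ge N$ with $\nu([t|_{\Delta_n}])\ge e^{-\beta|\Delta_n|}$. The distinct cylinders so obtained are disjoint and cover $E$, and the $\beta$-th powers of their sizes sum to at most $1$. In the second case, fix $\beta<\alpha$. There are $N$ and $E'\subseteq E$ with $\nu(E')>0$ such that $\nu([t|_{\Delta_n}])\le e^{-\beta|\Delta_n|}$ for $t\in E'$ and $n\ge N$. For any cover of $E$ by cylinders of height at least $N$, the corresponding sum is then at least $\nu(E')$.
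\end{proof}

\section{Limiting distributions of labeled trees}\label{sec:limit}
This section proves Theorem \ref{thm:W}. We begin by showing that, in every tree, almost every ray is trapped in a component.

\begin{lemma}\label{lem:ray}
Let $t\in\TS_R$. Almost surely, $\xi_n$ is stable for all large $n$, and there is a random class $\kappa\in\K$ such that $t_{\xi_n}\in\sigma^n\kappa$ for all large $n$. Consequently, the proportion of unstable vertices in $\Xi_n$ tends to $0$, and $w(t)$ exists and is the law of $\kappa$. Moreover, for every cut $G$,
\begin{equation}\label{eq:cut}
w(t)=\sum_{g\in G}d^{-|g|}S^{|g|}w(t^g).
\end{equation}
\end{lemma}
\begin{proof}
Whenever $(t_{\xi_n},t_{\xi_n\Sigma})=(a,\bb)$, the ray moves to the $i$-th child with conditional probability $1/d$. By the conditional Borel-Cantelli lemma, the following holds almost surely: if a pair $(a,\bb)$ occurs infinitely often along the ray, then so does each state $b_i$.

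Let $C$ be the set of states that occur infinitely often. From some time on, the ray sees only pairs that occur infinitely often, and these lie in $C\times C^d$. The tail of $(t_{\xi_n})$ is thus a walk in the graph of $C$ that visits every state infinitely often. Hence $C$ is an end component and is contained in a component. It follows that $\xi_n$ is eventually stable, and from then on the class of $t_{\xi_n}$ advances by $\sigma$ at each step. This defines $\kappa$.

Since $\xi_n$ is uniform on $\Xi_n$, the two consequences follow by bounded convergence. Finally, conditioned on passing through $g$, the ray continues as a random ray of $t^g$, whose class is $\sigma^{|g|}\kappa$. This gives \eqref{eq:cut}.
\end{proof}

Let $\Pi_a$ be the convex hull of the vectors $w(t)$ with $t$ positional and $t_\epsilon=a$. The next two lemmas compare it with $W_a$.
\begin{lemma}\label{lem:positional}
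Every positional tree is settled and has a rational limiting distribution. Moreover, $W_a\subseteq\Pi_a$ for every state $a$.
\end{lemma}
\begin{proof}
If $t$ is positional, then $(t_{\xi_n},n\bmod p)$ is a finite Markov chain with rational transition probabilities on the pairs $(t_g,|g|\bmod p)$ that occur in $t$. Whether a vertex is stable depends only on its pair. A pair in a closed communicating class is visited infinitely often with positive probability, so it is stable by Lemma \ref{lem:ray}. The vertices at which the chain first enters a closed class therefore form a cut which shows that $t$ is settled. The closed class determines $\kappa$. Hence the entries of $w(t)$ are sums of absorption probabilities, and so are rational.

For the inclusion, fix $y\in\RR^\K$. Put $r(b,n)=y_K$ if $b\in\sigma^nK$, and $r(b,n)=0$ if $b$ is transient. For $0<\beta<1$, the contraction principle gives a function $U$ on $\A\times\ZZ/p\ZZ$ with
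\[
U(b,n)=r(b,n)+\beta\max_{\bb\in R_b}\frac1d\sum_{i=1}^dU(b_i,n+1).
\]
Iterating this equation shows that $\sum_{n\ge0}\beta^n\,\mathbb E\,r(t_{\xi_n},n)\le U(a,0)$ for every $t$ with $t_\epsilon=a$. Equality holds for a positional tree that always uses a maximizing tuple. As there are finitely many positional trees, one of them, say $t^*$, gives equality along a sequence $\beta\uparrow1$. Now $\mathbb E\,r(t_{\xi_n},n)\to\langle y,w(t)\rangle$ by \eqref{eq:w}. Multiplying by $1-\beta$ and passing to the limit yields $\langle y,w(t)\rangle\le\langle y,w(t^*)\rangle$. Since $y$ is arbitrary, $w(t)\in\Pi_a$.
\end{proof}

\begin{lemma}\label{lem:convex}
If $a$ is recurrent, then every point of $\Pi_a$ is the limiting distribution of a settled tree with root label $a$.
\end{lemma}
\begin{proof}
Grow a random tree from $a$ by letting each vertex with label $b$ choose a uniform element of $R_b^\circ$, independently of the others. Along an independent random ray, the labels form an irreducible Markov chain on the component of $a$. Its $p$-step chain has a positive stationary vector and therefore returns to $a$ infinitely often. By Fubini's theorem, there is $u\in\TS_R$ with $u_\epsilon=a$ such that almost surely $u_{\xi_{pn}}=a$ for infinitely many $n$.

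Consider a convex combination $\sum_j\theta_jw(t^{(j)})$, where the $t^{(j)}$ are positional with root label $a$. Choose disjoint open intervals $I_j\subset[0,1]$ of lengths $\theta_j$. Let $J_g$ be the closed $d$-adic interval of length $d^{-|g|}$ coded by $g$. Let $G_j$ be the set of minimal vertices $g$, in the prefix order, such that
\[
u_g=a,\qquad p\text{ divides }|g|,\qquad J_g\subset I_j.
\]
Almost surely, the ray meets $G_j$ if and only if the uniformly distributed point $\bigcap_nJ_{\xi_n}$ lies in $I_j$. Hence $\sum_{g\in G_j}d^{-|g|}=\theta_j$, and $\bigcup_jG_j$ is a cut. Graft $t^{(j)}$ onto $u$ at every vertex of $G_j$. The resulting tree is settled. Since $S^p$ is the identity, its limiting distribution is $\sum_j\theta_jw(t^{(j)})$ by \eqref{eq:cut}.
\end{proof}

\begin{lemma}\label{lem:settled}
Each $W_a$ is compact, and each of its points is the limiting distribution of a settled tree.
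\end{lemma}
\begin{proof}
For recurrent $a$, this follows from Lemmas \ref{lem:positional} and \ref{lem:convex}. For any $t\in\TS_R$, the minimal vertices with a recurrent label form a cut $G(t)$, by Lemma \ref{lem:ray}. At each $g\in G(t)$, graft a settled tree with limiting distribution $w(t^g)$. This produces a settled tree, and by \eqref{eq:cut} it does not change $w(t)$.

For compactness, take trees $t^{(k)}$ with root label $a$. Passing to a subsequence, assume that $t^{(k)}\to t$ and that $w((t^{(k)})^g)\to z_g$ for every $g\in T$. If $g\in G(t)$, then $t^{(k)}_g=t_g$ for large $k$ and $W_{t_g}$ is closed, so $z_g\in W_{t_g}$. Applying \eqref{eq:cut} to $t^{(k)}$ with the fixed cut $G(t)$ gives $w(t^{(k)})\to\sum_{g\in G(t)}d^{-|g|}S^{|g|}z_g$ by dominated convergence. Grafting onto $t$ shows that this limit lies in $W_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Part (1) follows from Lemmas \ref{lem:positional} and \ref{lem:convex}. The sets $W_a$ are compact by Lemma \ref{lem:settled}, and \eqref{eq:IFS} is \eqref{eq:cut} for the cut $\Xi_1$.

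For uniqueness, note that every tree in $\TS_R$ has a recurrent label. By compactness there is $m$ such that every tree has one in $\Delta_m$. Let $(W'_a)$ be a second solution, with $W'_a=W_a$ for recurrent $a$. Let $\delta$ be the largest Hausdorff distance between $W_a$ and $W'_a$ in the $1$-norm. Expand a point of $W'_a$ by \eqref{eq:IFS} down to level $m$, stopping at recurrent states. This writes the point as $\sum_{g\in G}d^{-|g|}S^{|g|}z_g$, where $G\subset\Delta_m$ is a cut and $z_g\in W'_{u_g}$ for some $u\in\TS_R$. At least one of the labels $u_g$, $g\in G$, is recurrent. Replacing each $z_g$ by a nearest point of $W_{u_g}$ therefore gives a point of $W_a$ at distance at most $(1-d^{-m})\delta$. The same holds with the two families exchanged, so $\delta=0$.
\end{proof}

\section{Hausdorff dimensions of Markov tree-shifts}\label{sec:dim}
We now prove Theorem \ref{thm:main}. Both bounds come from Lemma \ref{lem:Bil}, applied to measures built from the eigenvectors of $\LL_q$.

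\subsection{Nonlinear Perron-Frobenius theory}
Existence and uniqueness in the following proposition are instances of the general theory in \cite{GG,LN}. A direct proof is short, so we include it.
\begin{proposition}\label{prop:PF}
Let $K\in\K$ and $q\in(0,\infty)^p$. There is a unique $\lambda_K(q)\in\RR$ such that $\LL_q(v)=v+\lambda_K(q)\one$ has a solution $v\in\RR^K$. The solution is unique up to an additive constant, and $\lambda_K$ is real analytic.
\end{proposition}
\begin{proof}
Since $\LL_q(v+c\one)=\LL_q(v)+c\one$, the operator acts on $V=\RR^K/\RR\one$, and eigenvectors are its fixed points there. Give $V$ the norm $\osc v=\max v-\min v$. Choose $m$ so that any two states of $K$ are joined by a path of length $pm$.

If $x\ge0$ and $a\to b$ is an edge of a component, then
\[
0\le x_b/d\le\Phi_\theta(x)_a\le\max x+\theta\log|\A|.
\]
Let $\min v=0$. Following a path to a state where $v$ is largest, we find that all entries of $\LL_q^m(v)$ lie between $d^{-pm}\osc v$ and $\osc v+B$, where $B=m\|q\|_1\log|\A|$. Thus $\LL_q^m$ maps the ball $\{\osc v\le d^{pm}B\}$ into itself. By Brouwer's theorem it has a fixed point in $V$.

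The Jacobian of $\Phi_\theta$ is everywhere a stochastic matrix whose positive entries are exactly the edges. So the Jacobian of $\LL_q^m$ on $\RR^K$ is everywhere a positive stochastic matrix. Integrating along a segment gives $\LL_q^m(v)-\LL_q^m(v')=J(v-v')$ with $J$ positive and stochastic. Such a matrix strictly decreases every nonzero oscillation, so the fixed point is unique. As $\LL_q$ commutes with $\LL_q^m$, this point is also the unique fixed point of $\LL_q$. Finally, the derivative of $\LL_q$ on $V$ has spectral radius less than $1$. By the implicit function theorem, the fixed point, and hence $\lambda_K$, is analytic in $q$.
\end{proof}

Fix $q$ and extend it periodically. Let $v^{(p)}$ be a vector indexed by the recurrent states whose restriction to each class is an eigenvector. Put $c^{(n)}_a=\lambda_K(q)/p$ for $a\in\sigma^nK$, and define
\begin{equation}\label{eq:v}
v^{(n)}=\Phi_{q_n}(v^{(n+1)})-c^{(n)}\qquad(n=p-1,\dots,0).
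\end{equation}
Because $\Phi_\theta(x-jc^{(n+1)})=\Phi_\theta(x)-jc^{(n)}$ for all $j$, we get $v^{(0)}=\LL_q(v^{(p)})-pc^{(0)}=v^{(p)}$. So $v^{(n)}$ extends to a $p$-periodic sequence satisfying \eqref{eq:v} for all $n$. For recurrent $a$ and $\bb\in R^\circ_a$, define $P_n(a,\bb)=P_n^q(a,\bb)$ by
\begin{equation}\label{eq:key}
-\frac{q_n}d\log P_n(a,\bb)=c_a^{(n)}+v_a^{(n)}-\frac1d\sum_{i=1}^dv^{(n+1)}_{b_i}.
\end{equation}
By \eqref{eq:Phi} and \eqref{eq:v}, $P_n(a,\cdot)$ is a positive probability vector on $R_a^\circ$. It does not depend on the additive constants in the eigenvectors.

The label of a uniformly chosen child is governed by the stochastic matrix
\[
\bar P_n(a,b)=\sum_{\bb\in R_a^\circ}P_n(a,\bb)\frac{|\{i:b_i=b\}|}d.
\]
The product $\bar P_0\cdots\bar P_{p-1}$ is primitive on each class $K$. Hence there is a unique $p$-periodic sequence of probability vectors $\pi_{K,n}$ on $\sigma^nK$ with $\pi_{K,n+1}=\pi_{K,n}\bar P_n$. We let $h_K(q)\in\RR^p$ be the vector of entropies
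\[
h_{K,n}(q)=\frac1d\sum_a\pi_{K,n}(a)\,H(P_n(a,\cdot)).
\]

\subsection{Some lemmas}
The first lemma identifies these entropies with the derivatives of the eigenvalue.
\begin{lemma}\label{lem:gradient}
For $q,q'\in(0,\infty)^p$, with $\pi_{K,n}$ computed from $q$,
\begin{equation}\label{eq:KL}
\lambda_K(q')-\langle q',h_K(q)\rangle=\sum_{n=0}^{p-1}\frac{q'_n}d\sum_a\pi_{K,n}(a)\,D_{\mathrm{KL}}\big(P_n^q(a,\cdot)\,\|\,P_n^{q'}(a,\cdot)\big).
\end{equation}
In particular, $\lambda_K$ is convex, $\lambda_K(q)=\langle q,h_K(q)\rangle$, and $\nabla\lambda_K(q)=h_K(q)$.
\end{lemma}
\begin{proof}
Write \eqref{eq:key} for $q'$, multiply by $\pi_{K,n}(a)P_n^q(a,\bb)$, and sum over $a$, $\bb$ and $0\le n<p$. On the right, the terms in $v$ cancel because $\pi_{K,n}\bar P_n=\pi_{K,n+1}$ and both sequences are periodic. What remains is $\lambda_K(q')$. On the left, each cross entropy is an entropy plus a relative entropy. This proves \eqref{eq:KL}. So for every $q$, the linear function $\langle\cdot,h_K(q)\rangle$ lies below the differentiable function $\lambda_K$ and touches it at $q$. The other assertions follow.
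\end{proof}

For a bounded sequence $\ell=(\ell_n)_{n\in\ZZ}$, put
\[
F_n(\ell)=\sum_{i\ge0}\frac{d-1}{d^{i+1}}\,\ell_{n-i}.
\]
Vectors in $\RR^p$ are extended periodically, and sequences indexed by $n\ge0$ are extended by zero. From the definition and $|\Delta_{n+1}|=(d^{n+2}-1)/(d-1)$, we have
\begin{equation}\label{eq:F}
\ell_n=\frac{dF_n(\ell)-F_{n-1}(\ell)}{d-1},\qquad\frac1{|\Delta_{n+1}|}\sum_{i=0}^nd^{i+1}\ell_i=F_n(\ell)+o(1).
\end{equation}
For $q\in Q$, set $s_n(q)=(dq_n-q_{n+1})/(d-1)$. The map $q\mapsto s(q)$ is a bijection from $Q$ onto the probability vectors in $\RR^p$, with inverse $q_n=\sum_{i\ge0}(d-1)d^{-i-1}s_{n+i}$. Summation by parts in the first identity of \eqref{eq:F} gives
\begin{equation}\label{eq:parts}
\sum_{n=0}^{pN-1}q_n\ell_n=\sum_{n=0}^{pN-1}s_n(q)F_n(\ell)+\frac{q_0}{d-1}\big(F_{pN-1}(\ell)-F_{-1}(\ell)\big).
\end{equation}

\begin{lemma}\label{lem:optimal}
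Let $w\in\RR^\K$ be a probability vector, let $q\in Q$, and let $h=\sum_Kw_Kh_K(q)$. Then $q$ minimizes $f_w=\sum_Kw_K\lambda_K$ on $Q$ if and only if
\[
F_n(h)=\min_jF_j(h)\quad\text{for every $n$ with }q_{n+1}<dq_n.
\]
In that case $\DD(w)=\min_jF_j(h)$. Moreover, if $w_K>0$ and $a\in\sigma^nK$, then $P_n^q(a,\cdot)$ is the same for all minimizers $q$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:gradient}, $f_w$ is convex, $\nabla f_w(q)=h$ and $f_w(q)=\langle q,h\rangle$. So $q$ is a minimizer if and only if $\langle q,h\rangle=\min_{q'\in Q}\langle q',h\rangle$. Since $h$ is periodic, \eqref{eq:parts} gives $\langle q',h\rangle=\sum_{n<p}s_n(q')F_n(h)$. As $s(q')$ ranges over all probability vectors, the minimum is $\min_jF_j(h)$. It is attained exactly when $s(q')$ is supported on the minimizing indices. This proves the first two claims.

If $q$ and $q'$ are both minimizers, then $f_w(q')=\langle q,h\rangle\le\langle q',h\rangle$. Hence the right side of \eqref{eq:KL} vanishes whenever $w_K>0$. As $\pi_{K,n}$ is positive on $\sigma^nK$, the last claim follows.
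\end{proof}

\subsection{Lower bound}\label{sec:lower}
Let $w\in W$ and let $q$ minimize $f_w$ on $Q$. By Lemma \ref{lem:settled}, there is a settled tree $u$ with $w(u)=w$. Let $G$ be a cut at and below which $u$ is stable. Call a vertex \emph{active} if it has a prefix, possibly itself, in $G$. Define a random tree $X$ as follows.
\begin{itemize}
\item If $g$ has no proper prefix in $G$, then $X_g=u_g$.
\item Given $X|_{\Delta_n}$, the active vertices $g\in\Xi_n$ choose $X_{g\Sigma}$ independently, with laws $P^q_n(X_g,\cdot)$.
\end{itemize}
Let $\mathbb P$ be the law of $X$.

\begin{proposition}\label{prop:lower}
Almost surely, $X\in\TS_R$, $w(X)=w$ and $\underline d_{\mathbb P}(X)=\DD(w)$.
\end{proposition}
\begin{proof}
The tree $X$ is obtained from $u$ by grafting along $G$. If $g\in G$ and $u_g\in K$, then $w(X^g)=w(u^g)=\e_K$, because both subtrees have only stable vertices. So $w(X)=w$ by \eqref{eq:cut}. Put
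\[
\tau_n(a)=d^{-n}|\{g\in\Xi_n\text{ active}:X_g=a\}|,\qquad\ell_n=-d^{-n-1}\sum_{g\in\Xi_n\text{ active}}\log P_n(X_g,X_{g\Sigma}).
\]
Again by \eqref{eq:cut},
\begin{equation}\label{eq:mass}
\tau_n(\sigma^nK)=\sum_{g\in G:\ |g|\le n,\ u_g\in\sigma^{|g|}K}d^{-|g|}\longrightarrow w_K.
\end{equation}

Given $X|_{\Delta_n}$, each of $\ell_n$ and $\tau_{n+1}(a)$ is a constant plus a sum of at most $d^n$ independent terms of size $O(d^{-n})$. The conditional variances are thus $O(d^{-n})$, which is summable. Hence the deviations from the conditional means tend to $0$ almost surely. The newly active vertices contribute $d^{-n-1}|G\cap\Xi_{n+1}|=o(1)$ to $\tau_{n+1}$. Therefore, almost surely,
\begin{equation}\label{eq:LLN}
\tau_{n+1}=\tau_n\bar P_n+o(1),\qquad\ell_n=\frac1d\sum_a\tau_n(a)H(P_n(a,\cdot))+o(1).
\end{equation}
For fixed $k$, this gives $\tau_n=\tau_{n-k}\bar P_{n-k}\cdots\bar P_{n-1}+o(1)$. By primitivity and periodicity, the rows of this product indexed by $\sigma^{n-k}K$ lie within $\varepsilon_k$ of $\pi_{K,n}$, where $\varepsilon_k\to0$ does not depend on $n$. Using \eqref{eq:mass} and letting $k\to\infty$, we obtain $\tau_n=\sum_Kw_K\pi_{K,n}+o(1)$.

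By \eqref{eq:LLN}, it follows that $\ell_n=h_n+o(1)$, where $h=\sum_Kw_Kh_K(q)$. Since $-\log\mathbb P([X|_{\Delta_{n+1}}])=\sum_{i=0}^nd^{i+1}\ell_i$, we conclude from \eqref{eq:F} and Lemma \ref{lem:optimal} that
\[
\underline d_{\mathbb P}(X)=\liminf_{n\to\infty}F_n(\ell)=\min_jF_j(h)=\DD(w).\qedhere
\]
\end{proof}

\subsection{Upper bound}
For the opposite bound, we apply \eqref{eq:key} to every tree rather than to a typical one.
\begin{proposition}\label{prop:upper}
For each $q\in Q$ and $\delta>0$, there is a probability measure $\nu$ such that $\underline d_\nu(t)\le f_{w(t)}(q)+\delta$ for every $t\in\TS_R$.
\end{proposition}
\begin{proof}
For all $a\in\A$, choose positive probability vectors $\tilde P_n(a,\cdot)$ on $R_a$, periodic in $n$, such that $\tilde P_n(a,\bb)\ge e^{-\delta}P^q_n(a,\bb)$ when $a$ is recurrent and $\bb\in R_a^\circ$. Let $\nu$ be the law of the random tree whose root label is uniform and whose vertices on level $n$ choose their children independently according to $\tilde P_n$.

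Fix $t\in\TS_R$, extend $v^{(n)}$ and $c^{(n)}$ by zero to the transient states, and consider the bounded sequences
\[
\ell_n=-d^{-n-1}\sum_{g\in\Xi_n}\log\tilde P_n(t_g,t_{g\Sigma}),\qquad V_n=d^{-n}\sum_{g\in\Xi_n}v^{(n)}_{t_g}.
\]
At a stable vertex $g\in\Xi_n$, identity \eqref{eq:key} gives
\[
-\frac{q_n}d\log\tilde P_n(t_g,t_{g\Sigma})\le c^{(n)}_{t_g}+v^{(n)}_{t_g}-\frac1d\sum_{i=1}^dv^{(n+1)}_{t_{gi}}+q_n\delta.
\]
At unstable vertices both sides are bounded uniformly in $n$ and $g$, and by Lemma \ref{lem:ray} these vertices form a vanishing proportion of $\Xi_n$. Averaging over $\Xi_n$ and using \eqref{eq:w}, we get
\[
q_n\ell_n\le\frac1pf_{w(t)}(q)+V_n-V_{n+1}+q_n\delta+o(1).
\]
Sum over $0\le n<pN$ and divide by $N$. The terms $V_n$ telescope, so \eqref{eq:parts} yields
\[
\limsup_{N\to\infty}\frac1N\sum_{n=0}^{pN-1}s_n(q)F_n(\ell)\le f_{w(t)}(q)+\delta.
\]
The weights $s_n(q)$ are nonnegative and sum to $1$ over each period. Hence the left side is at least $\liminf_nF_n(\ell)$. This lower limit equals $\underline d_\nu(t)$ by \eqref{eq:F}, because $-\log\nu([t|_{\Delta_{n+1}}])=\log|\A|+\sum_{i=0}^nd^{i+1}\ell_i$.
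\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $q\in Q$ and $\alpha\ge0$, Proposition \ref{prop:upper} and Lemma \ref{lem:Bil} show that
\[
E(q,\alpha)=\{t\in\TS_R:f_{w(t)}(q)\le\alpha\}
\]
has dimension at most $\alpha$. If $q$ minimizes $f_w$, then $\{t:w(t)=w\}\subseteq E(q,\DD(w))$. Together with Proposition \ref{prop:lower} and Lemma \ref{lem:Bil}, this proves the assertions about $\{t:w(t)=w\}$.

The function $\DD$ is continuous and $W$ is compact, so the maximum in \eqref{eq:main} is attained, and it is a lower bound for $\dim_H\TS_R$. If $\alpha$ exceeds this maximum, then $\TS_R$ is covered by the sets $E(q,\alpha)$ with $q$ in a countable dense subset of $Q$. By countable stability, $\dim_H\TS_R\le\alpha$.
\end{proof}

\subsection{Hom and sofic tree-shifts}
We first record a symmetry. By \eqref{eq:v}, the restriction of $v^{(1)}$ to $\sigma K$ is an eigenvector for the rotated vector $(q_1,\dots,q_{p-1},q_0)$, with eigenvalue $\lambda_K(q)$. Since $Q$ is invariant under rotation,
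\begin{equation}\label{eq:sym}
\DD(Sw)=\DD(w).
\end{equation}
In the hom case the sum in \eqref{eq:Phi} factors, so that $\Phi_\theta(v)=\theta\log(\M_Ce^{v/\theta})$ on each component $C$.

\begin{proof}[Proof of Corollary \ref{cor:hom}]
(1) By \eqref{eq:w}, every element of $W_a$ is supported on $\K_a$. If $K\in\K_a$, there is an infinite path $a=a_0,a_1,\dots$ with $a_n\in\sigma^nK$ for all large $n$. The tree $t_g=a_{|g|}$ then has $w(t)=\e_K$. For recurrent $a$, convexity shows that $W_a$ is the whole simplex on $\K_a$. The transient states lie on no cycle, so the recursion \eqref{eq:IFS} terminates and produces finite unions of rational polytopes.

If $\M$ has no zero column, every state $b$ is the end of a path, of length $n$ say, from a recurrent state $a$. Labeling the levels $0,\dots,n$ by this path shows that $S^nW_b\subseteq W_a$. By \eqref{eq:sym}, it suffices in \eqref{eq:main} to maximize over the sets $W_a$ with $a$ recurrent. These sets and $Q$ are compact and convex, and $f_w(q)$ is continuous, linear in $w$ and convex in $q$. The minimax theorem \cite{Sion} therefore allows us to exchange $\max_{w\in W_a}$ and $\min_{q\in Q}$, which gives \eqref{eq:hom}.

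(2) Let $\bar q=(1/p,\dots,1/p)$. On a component $C$ we have $\LL_{\bar q}(v)=\frac1p\log(\M_C^pe^{pv})$. So $\lambda_K(\bar q)=\log\rho(\M_C)$ for $K\subseteq C$, and on each class $e^{pv^{(n)}}$ is proportional to the right Perron vector of $\M_C$. Under $P_n^{\bar q}$ the children are therefore independent and follow the Parry chain, whence $h_{K,n}(\bar q)=\eta_{\sigma^nK}$. With $h_n=\sum_Kw_K\eta_{\sigma^nK}$, we obtain
\[
\DD(w)\le f_w(\bar q)=\frac1p\sum_{n=0}^{p-1}h_n\le\log\rho(\M).
\]
By Lemma \ref{lem:optimal}, the first inequality is an equality exactly when $F_n(h)$ is independent of $n$. By \eqref{eq:F}, this means that $h_n$ is independent of $n$. The criterion follows.

Finally, let $a$ lie in an aperiodic component from which $C$ can be reached, where $\rho(\M_C)=\rho(\M)$. There are paths of every large length from $a$ to a given state of $C$, so $\K_a$ contains all classes of $C$. The uniform vector $w$ on these classes makes $h_n$ constant and equal to $f_w(\bar q)=\log\rho(\M)$.
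\end{proof}

\begin{remark}
Let $\M$ be irreducible. Then $W=\{\e_K:K\in\K\}$, and $\DD(\e_K)$ is independent of $K$ by \eqref{eq:sym}. The substitutions $x=e^{v/q_{p-1}}$ and $r_i=q_{p-1-i}/q_{p-2-i}$ turn $\LL_q$ into $\LL_{\M,r}$ and give $q_{p-1}^{-1}=\sum_\ell\prod_{i\le\ell}r_i^{-1}$. So \eqref{eq:main} reduces to \eqref{eq:BLW}.

In this case, Corollary \ref{cor:hom}(2) says that $\dim_H\TS_\M=\log\rho(\M)$ exactly when all $\eta_K$ are equal. This amends the equality case stated in Corollary 1.5 of the arXiv version of \cite{BLW}. Constant row sums are sufficient but not necessary, as the golden mean matrix shows. What they characterize is the equality of $\log\rho(\M)$ with the topological entropy \cite[Theorem 2.1]{BCHW}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:sofic}]
We start with (2). Take as states the labels that occur in $Z_k$, and allow below each state the tuples that occur below it in $Z_k$. Let $(t_g,u_g)_{g\in T}$ obey these rules. Then $t\in\TS_R$, $(u_g)_\epsilon=\phi(t_g)$, and $(u_g)_{ih}=(u_{gi})_h$ for $i\in\Sigma$ and $|h|<k$. By induction on $|h|$, we have $(u_g)_h=\phi(t_{gh})$ for $|h|\le k$. So the tree lies in $Z_k$, and $Z_k$ is Markov.

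The natural surjection $Z_k\to Y$ maps each cylinder of height $n$ into a cylinder of height $n+k$. Conversely, the preimage of a cylinder of height $n+k$ is covered by at most $|\A|^{|\Delta_n|}$ cylinders of height $n$, one for each value of $t|_{\Delta_n}$. Since $|\Delta_{n+k}|-d^k|\Delta_n|$ does not depend on $n$, transporting covers in the two directions gives
\[
d^k\dim_HY\le\dim_HZ_k\le d^k\dim_HY+\log|\A|.
\]

For (1), the same induction shows that a tree obeying the rules of $Y^{[k]}$ has the form $(y^g|_{\Delta_k})_{g\in T}$, where every block $y^g|_{\Delta_{k+1}}$ occurs in $Y$. Hence $y\in Y$, and $Y^{[k]}$ is Markov. Its cylinders of height $n$ correspond bijectively to the cylinders of $Y$ of height $n+k$, so the term $\log|\A|$ is absent.
\end{proof}

We close with two examples that can be computed by hand.
\begin{example}\label{ex:one}
Consider the hom tree-shift with edges $0\leftrightarrow1$ and $0\leftrightarrow2$. Its classes are $K_0=\{0\}$ and $K_1=\{1,2\}$, and $\lambda_{K_j}(q)=q_j\log2$. On $Q$, the entry $q_0$ ranges over $[\frac1{d+1},\frac d{d+1}]$. Identifying $w=(x,1-x)$ with $x$, we find
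\[
\DD(x)=\frac{1+(d-1)\min\{x,1-x\}}{d+1}\log2.
\]
Let $d=3$. Then $W=\{0,1\}$ and the dimension is $\frac14\log2$. Now add a state $*$ in one of three ways.
\begin{enumerate}
\item With edges $*\to0$ and $*\to1$, we have $W=\{0,\frac13,\frac23,1\}$. The dimension rises to $\frac5{12}\log2$, although $*$ can appear only at the root.
\item With the further edge $*\to*$, Corollary \ref{cor:hom}(2) gives the dimension $\log\rho(\M)=\frac12\log2$.
\item With the non-hom rule $R_*=\{(*,0,0),(*,1,1)\}$, equation \eqref{eq:IFS} reads $W_*=\frac13(1-W_*)\cup\frac13(3-W_*)$. So $W$ is the middle-thirds Cantor set and the dimension is $\frac5{12}\log2$. The convex hull of $W$ would give $\frac12\log2$.
\end{enumerate}
\end{example}

\begin{example}
Let $d\ge2$ and take three components: $\alpha\leftrightarrow\beta$, then $0\leftrightarrow1,2$, and $0'\leftrightarrow1',2',3'$. Add the edges $\beta\to0$ and $\alpha\to0'$. The classes in $\K_\alpha$ have eigenvalues $0$, $q_0\log2$ and $q_1\log3$. Their maximum is least at $q_0=\log3/\log6$, which lies in $(\frac13,\frac23)$. The state $\beta$ gives the same value, and the other states give at most $\frac1{d+1}\log3$. By \eqref{eq:hom},
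\[
\dim_H\TS_\M=\frac{\log2\,\log3}{\log6}\approx0.425.
\]
This is strictly larger than the dimension of each component, which is at most $\frac13\log3\approx0.366$. It is strictly smaller than $\log\rho(\M)=\frac12\log3\approx0.549$.
\end{example}

\section{Discussion}\label{sec:discussion}
Formula \eqref{eq:main} separates the dimension of a tree-shift of finite type into two parts. The eigenvalues $\lambda_K$ depend only on the components, while the set $W$ records how the components are connected. The following problems are left open.
\begin{itemize}
\item Corollary \ref{cor:sofic} gives the dimension of a sofic tree-shift only as a limit. Is there a finite formula, and is there always a measure of full dimension?
\item When is the Hausdorff measure of $\TS_R$ at the critical exponent positive and finite?
\item What replaces \eqref{eq:main} on trees that are not regular, such as the Fibonacci tree?
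\end{itemize}

\appendix
\section{Differentiability of the rate function}\label{app:rate}
Let $(X_g)_{g\in T}$ be a tree-indexed Markov chain on $\A$ with an irreducible transition matrix $M$ of period $p$. That is, the children of a vertex labeled $a$ receive independent labels with law $M_{a,\cdot}$. Write $\mathbb P_a$ for its law when $X_\epsilon=a$. For a positive matrix $A$, put $U_N=\sum_{g\in\Delta_{N-1}}\sum_{i\in\Sigma}\log A_{X_g,X_{gi}}$, and fix a state $a_0$ and a residue $j$. By the Cram\'er theorem of \cite{BLW}, the limit
\[
\Lambda_j(\mu)=\lim_{N\to\infty,\ N\equiv j\ (\mathrm{mod}\ p)}\frac1{|\Delta_N|}\log\mathbb E_{a_0}e^{\mu U_N}
\]
exists, and its Legendre transform $\Lambda_j^*$ is the rate function of $U_N/|\Delta_N|$ along these $N$. It is asked in \cite[Section 5]{BLW} whether $\Lambda_j^*$ is continuously differentiable.

\begin{proposition}
Either $\Lambda_j^*$ is finite at only one point, or it is finite on a nondegenerate interval and continuously differentiable in the interior of its domain.
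\end{proposition}
\begin{proof}
If $U_N$ is $\mathbb P_{a_0}$-almost surely constant for all $N\equiv j$, then $\Lambda_j$ is linear and the first alternative holds. Otherwise, suppose that $U_{k_0}$ is not constant for some $k_0\equiv j$. Let $K$ be the cyclic class of $a_0$. Choose a multiple $m$ of $p$ with $(M^m)_{a,a_0}>0$ for all $a\in K$, and set $k=k_0+m$. For $a\in K$, take a block on $\Delta_k$ of positive $\mathbb P_a$-probability that has the label $a_0$ at some vertex of level $m$. Varying only the subtree at that vertex shows that $U_k$ is not $\mathbb P_a$-almost surely constant.

Let $\Var_{a,\mu}(U_N)$ denote the variance under the probability measure proportional to $e^{\mu U_N}\mathbb P_a$. By the previous paragraph, $\gamma(\mu)=\min_{a\in K}\Var_{a,\mu}(U_k)$ is positive and continuous. Let $N\ge k$ with $N\equiv j$, and condition the tilted law started at $a_0$ on $X|_{\Delta_{N-k}}$. The $d^{N-k}$ subtrees on level $N-k$ are then independent. Each has its root label in $K$ and follows the tilted law of height $k$. By the law of total variance,
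\[
\frac{\partial^2}{\partial\mu^2}\frac{\log\mathbb E_{a_0}e^{\mu U_N}}{|\Delta_N|}=\frac{\Var_{a_0,\mu}(U_N)}{|\Delta_N|}\ge\frac{d^{N-k}}{|\Delta_N|}\gamma(\mu)\ge\frac{d-1}{d^{k+1}}\gamma(\mu).
\]
Letting $N\to\infty$, we see that on each compact interval $\Lambda_j(\mu)-c\mu^2$ is convex for some $c>0$. So $\Lambda_j$ is strictly convex, and the domain of $\Lambda_j^*$ is a nondegenerate interval. At an interior point $\alpha$, the subdifferential $\partial\Lambda_j^*(\alpha)=\{\mu:\alpha\in\partial\Lambda_j(\mu)\}$ is nonempty, and by strict convexity it is a single point. Thus the convex function $\Lambda_j^*$ is differentiable in the interior of its domain, and hence continuously differentiable there.
\end{proof}

\end{document}
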